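# A short proof of the Gursky–Streets theorems on conformal classes of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gursky and Streets put a Riemannian metric on the positively or negatively curved metrics in a conformal class of a surface. They proved that this is a nonpositively curved length space with $C^{1,1}$ geodesics, and they analysed the gradient flow of the Liouville energy on it. We give short proofs of both of their main theorems from textbook PDE theory. The main observation is that the differential of the regularized logarithm map is a doubly stochastic operator. This gives minimality of geodesics, the triangle inequality and the CAT(0) inequality together, with no curvature computation and no second variation. For the flow, a reflection argument gives bounds uniform in time, and hence smooth convergence.

## 1. Introduction

### 1.1 The theorems

Let $(M,g_0)$ be a closed connected oriented surface whose Gauss curvature $K_0$ has a fixed sign $\lambda=\pm1$. Write $K_u$, $dA_u$ and $\bar K_u$ for the curvature, area form and average curvature of $g_u=e^{2u}g_0$. Gursky and Streets [GS] study the space
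$$\Gamma_1^\pm=\{u\in C^\infty(M):\lambda K_u>0\},\qquad \|f\|_u^2=\int_M f^2|K_u|\,dA_u,$$
the normalized Liouville energy
$$F=\int_M\big(|\nabla u|_{g_0}^2+2K_0u\big)\,dA_0-2\pi\chi(M)\log\frac{\operatorname{Area}(g_u)}{\operatorname{Area}(g_0)},$$
and the *inverse Gauss curvature flow* $\dot u=\lambda(\bar K_u/K_u-1)$.

To treat both signs at once, put
$$g=|K_0|g_0,\qquad \varphi=-\lambda u,\qquad \rho=\rho_\varphi=1+\Delta\varphi .$$
Unless otherwise marked, derivatives and integrals on $M$ now refer to $g$, whose area is $N=2\pi|\chi(M)|$. The Gauss equation says $|K_u|\,dA_u=\rho_\varphi\,dA_g$. So $\Gamma_1^\pm$ becomes
$$\mathcal H=\{\varphi\in C^\infty(M):\rho_\varphi>0\},\qquad \|f\|_\varphi^2=\int f^2\rho_\varphi ,$$
and the geodesic equation on $M\times[0,1]$ becomes
$$Q(\varphi):=\rho\,\ddot\varphi-|\nabla\dot\varphi|^2=0 .$$

As in [GS], a $C^{1,1}$ solution $\varphi$ is *regularizable* if there are a smooth $f_0>0$ and a smooth family of smooth solutions of $Q=\varepsilon f_0$, for small $\varepsilon>0$, with three properties. They have the boundary values of $\varphi$, they are bounded in $C^2$, and they converge to $\varphi$ in $C^{1,\eta}$ for every $\eta<1$. Smoothness is required only for $\varepsilon>0$, since geodesics need not be smooth [LV].

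**Theorem A** ([GS, Theorem 1.1]).

(a) *Any $\alpha,\beta\in\mathcal H$ are joined by a unique regularizable $C^{1,1}$ geodesic. Let $d(\alpha,\beta)$ be its length.*

(b) *The function $d$ is a metric and equals the infimum of the lengths of smooth paths. Thus $(\mathcal H,d)$ is a length space.*

(c) *The geodesic $\varphi$ from $\beta_0$ to $\beta_1$ defines a minimizing constant-speed path in the completion $\overline{\mathcal H}$. For all $\alpha\in\mathcal H$ and $s\in[0,1]$,*
$$d(\alpha,\varphi(s))^2\le(1-s)\,d(\alpha,\beta_0)^2+s\,d(\alpha,\beta_1)^2-s(1-s)\,d(\beta_0,\beta_1)^2. \tag{1}$$
*That is, $\mathcal H$ is nonpositively curved in the sense of Alexandrov. Its completion is CAT(0).*

**Theorem B** ([GS, Theorem 1.2], with part 5 strengthened). *For every initial value in $\Gamma_1^\pm$:*

1. *The flow exists on $[0,\infty)$.*
2. *$F$ is convex in $t$ along the flow.*
3. *The distance to any other flow line is nonincreasing.*
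4. *If $\lambda=-1$, the flow converges in $C^\infty$ to the conformal metric of constant curvature, which is unique up to scale.*
5. *If $\lambda=1$, the flow converges in $C^\infty$ and in $d$ to a round metric that minimizes $F$. In particular, it converges weakly to a minimizer in the completion.*

### 1.2 Previous proofs

The space $\mathcal H$ is Donaldson's space of volume forms. On a surface it is also the space of Kähler potentials with the Mabuchi metric [Do], and the flow is the inverse Monge–Ampère flow. So the Kähler literature gives further proofs of both theorems, valid in all dimensions.

For Theorem A, weak geodesics and the metric property are due to Chen [Ch], and nonpositive curvature is due to Calabi and Chen [CC]. See [Da] for the completion. The full $C^{1,1}$ bound in all dimensions is due to Chu, Tosatti and Weinkove [CTW]. For volume forms see [CH, Chu].

The argument of [Ch, CC], which [GS] follows, obtains the triangle inequality from the first variation of length in a family of approximate geodesics. It obtains (1) from the curvature tensor, convexity of Jacobi fields, and the second variation of energy. It needs bounds on the derivatives of the family that are uniform in $\varepsilon$. Lempert [Le] extended the convexity of Jacobi fields to all rearrangement invariant convex Lagrangians.

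For Theorem B, the proof in [GS] uses a concentration-compactness theorem of Struwe, a Hessian estimate and the parabolic Evans–Krylov theorem. Weak convergence on the sphere is deduced from the theory of gradient flows in CAT(0) spaces. Collins, Hisamoto and Takahashi [CHT] treated all dimensions; see also [CDL]. Smooth convergence on Kähler–Einstein Fano manifolds, including $S^2$, was proved recently by Yao [Ya] and by Klemyatin [Kl]. Yao uses an evolution variational inequality, compactness in finite energy classes and Kołodziej's estimate. Klemyatin uses an ABP argument, a Moser–Trudinger inequality and a gradient estimate.

### 1.3 What is new

The statements above are therefore known. The contribution is the proof.

* **Metric geometry (§3).** The differential of the regularized logarithm preserves positivity, constants and integrals. So it contracts $L^2$ norms (Lemma 4). Parts (b) and (c) of Theorem A both follow from this. We need no connection, curvature tensor, variation formula for length or energy, or uniform bound on derivatives of families. The contraction inequality also follows from convexity of Jacobi fields [CC, Le]. To my knowledge, its direct proof by double stochasticity is new.
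* **The flow (§4).** Reflection in circles bounds the oscillation on $S^2$ for all time. Two scalar maximum principles and linear parabolic estimates then handle both signs together. This replaces all the tools listed above for Theorem B.
* **Geodesic estimates (§2).** Here the method is classical, and only the execution is shorter. The right-hand side is constant, one differentiation formula and one barrier serve throughout, and the gradient bound is a by-product. The sign of the background curvature is never used.

Several ideas are borrowed. Deducing nonpositive curvature from a contracting logarithm is standard for positive matrices [Bh]. That order and integral preserving maps contract is the principle of Crandall and Tartar [CT]. The test functions in §2 are the Aubin–Yau function and variants of those in [GS]. Reflection was applied to conformal flows in [Ye, BSY]. The test functions in Lemma 7 are of Tso's type [Ts], and variants occur in [GS, CHT, Kl]. Lemmas 1 and 5 follow [GS], the latter using an inequality of Andrews; both are proved here. The argument for uniqueness of the limit also appears in [Ya].

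### 1.4 Standard results used

We use the maximum principle, linear elliptic theory, and short-time existence, uniqueness and smooth dependence for strictly parabolic equations. We also use two regularity statements.

**(E)** *Evans–Krylov and Schauder estimates up to the boundary* ([CKNS], [GT, Ch. 17]). On a compact manifold with boundary, let $G(x,\nabla^2\varphi)$ be smooth, elliptic, and concave in the Hessian on an open, fibrewise convex set. Consider smooth solutions of $G=0$ that are bounded in $C^2$, have Hessians in a fixed compact subset of that set, and have boundary values bounded in $C^\infty$. Then these solutions are bounded in $C^\infty$.

We apply (E) only for fixed $\varepsilon>0$.

**(P)** *Krylov–Safonov and Schauder estimates* [Li]. Let $f$ be a smooth solution of $\dot f-A\Delta f=B$ on $M\times[0,T)$, with $A>0$ and with $f,A,1/A,B$ bounded. Then, away from $t=0$, $f$ is bounded in some parabolic Hölder norm $C^\eta$. If $A$ and $B$ are bounded in $C^{k+\eta}$ away from $t=0$, then so is $f$ in $C^{k+2+\eta}$.

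Finally, when $\lambda=1$ we use that $M$ is conformal to the round sphere. This is a hypothesis of part 5 in [GS]. The closing remark shows that, as in [GS], the other parts do not depend on it.

## 2. Geodesics

For $0<\varepsilon\le1$, an *$\varepsilon$-geodesic* is a smooth path $\varphi:[0,1]\to\mathcal H$ with $Q(\varphi)=\varepsilon$. It satisfies $\ddot\varphi>0$. The linearization
$$Q'_\varphi Y=\rho\,\ddot Y-2\langle\nabla\dot\varphi,\nabla\dot Y\rangle+\ddot\varphi\,\Delta Y$$
has no zeroth-order term. It is elliptic whenever $\rho>0$ and $Q(\varphi)>0$.

**Lemma 1.** *Let $\varphi,\psi$ be smooth paths in $\mathcal H$ with the same endpoints. If $Q(\psi)\ge Q(\varphi)>0$, then $\psi\le\varphi$.*

*Proof.* Since $Q$ is a quadratic polynomial, $\frac12(Q'_\varphi+Q'_\psi)(\psi-\varphi)=Q(\psi)-Q(\varphi)\ge0$. Apply the maximum principle. ∎

**Proposition 2.** *An $\varepsilon$-geodesic from $\alpha$ to $\beta$ satisfies $\|\varphi\|_{C^2(M\times[0,1])}\le C$. The constant depends only on $g$, the $C^3$ norms of $\alpha,\beta$, and a lower bound $\delta>0$ for $\rho_\alpha,\rho_\beta$.*

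*Proof.* Let $\psi=(1-t)\alpha+t\beta$. For large $A$,
$$Q\big(\psi-At(1-t)\big)=2A\rho_\psi-|\nabla(\beta-\alpha)|^2\ge1 .$$
Lemma 1 and convexity in $t$ give $\psi-At(1-t)\le\varphi\le\psi$. This bounds $\varphi$. It also bounds $\dot\varphi$ at $t=0,1$, and hence everywhere, since $\dot\varphi$ is monotone in $t$.

*Step 1: differentiating the equation.* Put
$$V=\frac{\nabla\dot\varphi}{\rho},\qquad q=\frac{\sqrt\varepsilon}{\rho},\qquad W=(V,q),\qquad a=|W|^2>0 .$$
The equation reads $\ddot\varphi=a\rho=|P|^2/\rho$, where $P=\rho W=(\nabla\dot\varphi,\sqrt\varepsilon)$. Let
$$L=\rho^{-1}Q'_\varphi=\partial_t^2-2\nabla_V\partial_t+a\Delta .$$
We let $L$ act on tensors too, with $\Delta=\operatorname{tr}\nabla^2$.

Let $D$ be either $\partial_t$ or covariant differentiation along a unit-speed geodesic of $M$. Using $DP-W\,D\rho=\rho\,DW$, we find
$$D\ddot\varphi=2\langle V,D\nabla\dot\varphi\rangle-a\,D\rho,\qquad D^2\ddot\varphi=2\langle V,D^2\nabla\dot\varphi\rangle-a\,D^2\rho+2\rho|DW|^2. \tag{2}$$
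Let $\kappa$ be the curvature of $g$, so that $\Delta\nabla f=\nabla\Delta f+\kappa\nabla f$. The first formula in (2), the spatial trace of the second, and the second with $D=\partial_t$ give, respectively,
$$L\nabla\varphi=a\kappa\nabla\varphi,\qquad L\rho=2\rho\big(\kappa|V|^2+|\nabla W|^2\big),\qquad L\ddot\varphi\ge0. \tag{3}$$

Let $H=\nabla^2\varphi$ be the spatial Hessian and $e$ a unit vector. By the Ricci identities,
$$(\nabla_e\dot H)(e,V)-(\nabla_V\dot H)(e,e)=O(|V||\nabla\dot\varphi|),\qquad \Delta H-\nabla^2\rho=O(|H|+|\nabla\varphi|).$$
Since $|V||\nabla\dot\varphi|\le a\rho$, the second formula in (2) also gives
$$(LH)(e,e)\ge-Ca\,(\rho+|\nabla\varphi|+|H|). \tag{4}$$

We use the maximum principle for a tensor $S$ in its usual form. If $S(e,\dots,e)+f$, as a function of $t$ and of the unit tangent vector $e$, has a maximum with $0<t<1$, then $(LS)(e,\dots,e)+Lf\le0$ there. To see this, extend $e$ by parallel transport along radial geodesics.

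*Step 2: a barrier.* We have $L\varphi=a\rho-2\rho|V|^2+a(\rho-1)=2\sqrt\varepsilon\,q-a$. Since $q^2\le a$,
$$L(\alpha-\varphi)=a\rho_\alpha-2\sqrt\varepsilon\,q\ge\tfrac\delta2a-\tfrac2\delta .$$
So $b=\frac2\delta(\alpha-\varphi+t^2/\delta)$ satisfies
$$Lb\ge a,\qquad |b|\le Ct .$$

*Step 3: the Laplacian.* By the chain rule,
$$L\log\rho=\frac{L\rho}{\rho}-\frac{(\dot\rho-\langle V,\nabla\rho\rangle)^2+|V\wedge\nabla\rho|^2+q^2|\nabla\rho|^2}{\rho^2}.$$
Now $\dot\rho=\operatorname{div}(\rho V)$, $\operatorname{curl}(\rho V)=0$, and $\rho q$ is constant. So the last fraction equals
$$(\operatorname{div}V)^2+(\operatorname{curl}V)^2+|\nabla q|^2 .$$
In two dimensions this is at most $2|\nabla W|^2$. By (3), $L\log\rho\ge2\kappa|V|^2\ge-Ca$. Hence $L(\log\rho+Cb)\ge0$, and $\rho$ is bounded above. Thus $|\Delta\varphi|\le C$, and Green's formula on $M$ gives $|\nabla\varphi|\le C$.

*Step 4: the spatial Hessian.* By (3) and Step 3,
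$$L|\nabla\varphi|^2=2a\kappa|\nabla\varphi|^2+2|\nabla\dot\varphi|^2-4\rho H(V,V)+2a|H|^2\ge a\big(2|H|^2-C|H|-C\big).$$
Together with (4), this shows that $|H|\le C$ at an interior maximum of $H(e,e)+|\nabla\varphi|^2$. So $H\le Cg$ everywhere. Since $\operatorname{tr}H>-1$, we get $|H|\le C$.

*Step 5: the remaining derivatives.* By (3), $|L\nabla(\varphi-\alpha)|\le Ca$. So for $A>C$ and any $B$, the function
$$\langle\nabla(\varphi-\alpha),e\rangle+Ab-Bt$$
has no interior maximum. It vanishes at $t=0$, and for large $B$ it is negative at $t=1$. Hence $|\nabla(\varphi-\alpha)|\le Ct$, which gives $|\nabla\dot\varphi|\le C$ at $t=0$.

The equation and $\rho_\alpha\ge\delta$ now bound $\ddot\varphi$ at $t=0$. Reversing time bounds it at $t=1$. Since $L\ddot\varphi\ge0$, we have $0<\ddot\varphi\le C$ everywhere. Finally, $|\nabla\dot\varphi|^2\le\rho\ddot\varphi\le C$. ∎

**Proposition 3.** *Any $\alpha,\beta\in\mathcal H$ are joined by a unique $\varepsilon$-geodesic $\varphi^\varepsilon$. It depends smoothly on $\alpha$, $\beta$ and $\varepsilon$.*

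*Proof.* Uniqueness follows from Lemma 1. Fix $\varepsilon$, and consider the set of $\sigma\in[0,1]$ for which $\sigma\alpha$ and $\sigma\beta$ are joined by an $\varepsilon$-geodesic. It contains $0$, with solution $\varepsilon t(t-1)/2$.

The Dirichlet problem for $Q'_\varphi$ is uniquely solvable. So the implicit function theorem shows that the set is open, and it also gives smooth dependence.

Proposition 2 gives a $C^2$ bound independent of $\sigma$, and then $\rho\ge\varepsilon/\ddot\varphi\ge\varepsilon/C$. The operator $\ddot\varphi-(|\nabla\dot\varphi|^2+\varepsilon)/\rho$ is elliptic and concave on $\{\rho>0\}$, because $|P|^2/\rho$ is convex in $(P,\rho)$. By (E), the set is closed. ∎

**Proof of Theorem A(a).** By Lemma 1, $\varphi^\varepsilon$ increases as $\varepsilon\downarrow0$. By Proposition 2, it converges in every $C^{1,\eta}$ to some $\varphi^0\in C^{1,1}$, and its second derivatives converge weak-$*$ in $L^\infty$. The identity
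$$Q(\varphi)=\partial_t(\rho\dot\varphi)-\operatorname{div}(\dot\varphi\nabla\dot\varphi) \tag{5}$$
holds in distributions for $C^{1,1}$ functions, by mollification. Its right side passes to the limit. So $Q(\varphi^0)=0$ almost everywhere, and $\varphi^0$ is a regularizable geodesic.

Suppose $Q(\psi^\varepsilon)=\varepsilon f_0$ with the same boundary values, where $0<c\le f_0\le1/c$. By this equation $\rho_{\psi^\varepsilon}$ never vanishes, so it is positive. Lemma 1 gives $\varphi^{\varepsilon/c}\le\psi^\varepsilon\le\varphi^{c\varepsilon}$ for small $\varepsilon$. Hence $\psi^\varepsilon\to\varphi^0$, which proves uniqueness. ∎

## 3. The logarithm is a contraction

For $0\le\varepsilon\le1$, define
$$\operatorname{Log}^\varepsilon_\alpha\beta=\dot\varphi^\varepsilon(0),\qquad \operatorname{Log}=\operatorname{Log}^0,$$
where $\varphi^\varepsilon$ runs from $\alpha$ to $\beta$. Then $\operatorname{Log}^\varepsilon_\alpha\beta\to\operatorname{Log}_\alpha\beta$ uniformly on $M$. We record three facts.

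First, monotonicity in $\varepsilon$ and convexity in $t$ give
$$\operatorname{Log}^\varepsilon_\alpha\beta\le\operatorname{Log}_\alpha\beta\le\beta-\alpha. \tag{6}$$

Second, let
$$I(\varphi)=\int\big(\varphi-\tfrac12|\nabla\varphi|^2\big)=\tfrac12\int\varphi\,(1+\rho_\varphi).$$
Along any smooth path, $\frac d{dt}I=\int\dot\varphi\rho$. By (5), $\frac{d^2}{dt^2}I(\varphi^\varepsilon)=\varepsilon N$. Therefore
$$\int(\operatorname{Log}^\varepsilon_\alpha\beta)\,\rho_\alpha=I(\beta)-I(\alpha)-\frac{\varepsilon N}2. \tag{7}$$
By continuity this also holds for $\varepsilon=0$. In particular, (6) and (7) give $\operatorname{Log}_\alpha\alpha=0$.

Third, along an $\varepsilon$-geodesic, $\frac d{dt}\int\dot\varphi^2\rho=2\int\dot\varphi\,Q(\varphi)=O(\varepsilon)$. For each $t$, the speed of $\varphi^\varepsilon$ tends to that of $\varphi^0$, since $\dot\varphi^\varepsilon(t)$ converges uniformly and $\rho_{\varphi^\varepsilon(t)}$ converges weak-$*$. So $\varphi^0$ has constant speed, and
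$$\|\dot\varphi^\varepsilon(t)\|_{\varphi^\varepsilon(t)}\longrightarrow d(\alpha,\beta)=\|\operatorname{Log}_\alpha\beta\|_\alpha\quad\text{uniformly in }t. \tag{8}$$

**Lemma 4.** *For every $\alpha\in\mathcal H$ and every smooth path $(\beta_\sigma)_{0\le\sigma\le1}$ in $\mathcal H$,*
$$\|\operatorname{Log}_\alpha\beta_1-\operatorname{Log}_\alpha\beta_0\|_\alpha\le\int_0^1\|\partial_\sigma\beta_\sigma\|_{\beta_\sigma}\,d\sigma .$$

*Proof.* Fix $\varepsilon>0$, and let $\Pi$ be the differential of $\operatorname{Log}^\varepsilon_\alpha$ at a point $\beta$. Thus $\Pi f=\dot Y(0)$, where
$$Q'_{\varphi^\varepsilon}Y=0,\qquad Y(0)=0,\qquad Y(1)=f .$$
This operator is doubly stochastic:

* If $f\ge0$, then $Y\ge0$ by the maximum principle, so $\Pi f\ge0$.
* $\Pi1=1$, because $Y=t$ is a solution.
* $\int(\Pi f)\rho_\alpha=\int f\rho_\beta$, by differentiating (7) in $\beta$.

The first two properties give $\Pi(f^2)-2c\,\Pi f+c^2=\Pi\big((f-c)^2\big)\ge0$ for every $c\in\mathbb R$. Hence $(\Pi f)^2\le\Pi(f^2)$ pointwise. The third property then gives
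$$\|\Pi f\|_\alpha\le\|f\|_\beta .$$
Integrate along the path and let $\varepsilon\to0$. ∎

**Proof of Theorem A(b).** Take $\alpha=\beta_0$ in Lemma 4. It says that every smooth path from $\beta_0$ to $\beta_1$ has length at least $d(\beta_0,\beta_1)$. By (8), the lengths of the $\varepsilon$-geodesics tend to this value. So $d$ is the infimum of lengths. In particular it is symmetric and satisfies the triangle inequality.

If $d(\alpha,\beta)=0$, then $\operatorname{Log}_\alpha\beta=0$, so $\beta\ge\alpha$ by (6). By symmetry, $\alpha=\beta$. ∎

Lemma 4 now reads
$$\|\operatorname{Log}_m\alpha-\operatorname{Log}_m\beta\|_m\le d(\alpha,\beta)\qquad(m,\alpha,\beta\in\mathcal H). \tag{9}$$
Also, the affine path gives
$$d(\alpha,\beta)\le\sqrt N\,\|\alpha-\beta\|_\infty. \tag{10}$$
So every uniform limit of elements of $\mathcal H$ defines a point of $\overline{\mathcal H}$.

**Proof of Theorem A(c).** Let $\varphi^\varepsilon$ run from $\beta_0$ to $\beta_1$, with limit $\varphi$. By (10), $\varphi^\varepsilon(s)\to\varphi(s)$ in $\overline{\mathcal H}$. By (8), $d(\varphi(s),\varphi(s'))\le|s-s'|\,d(\beta_0,\beta_1)$. The triangle inequality forces equality, so $\varphi$ is minimizing with constant speed.

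Fix $0<s<1$ and put
$$m=\varphi^\varepsilon(s),\qquad \xi=\dot\varphi^\varepsilon(s),\qquad X=\operatorname{Log}_m\alpha .$$
Reparametrizing the two arcs of $\varphi^\varepsilon$ that start at $m$ gives
$$\operatorname{Log}_m^{\varepsilon s^2}\beta_0=-s\xi,\qquad \operatorname{Log}_m^{\varepsilon(1-s)^2}\beta_1=(1-s)\xi .$$
Let $E$ be either of the errors $\operatorname{Log}_m\beta_0+s\xi$ and $\operatorname{Log}_m\beta_1-(1-s)\xi$. The functions $m$ and $\xi$ are bounded independently of $\varepsilon$, so (6) gives $0\le E\le C$. By (7), $\int E\rho_m\le\varepsilon N/2$. Hence $\|E\|_m^2\le C\varepsilon$, and (9) yields
$$\|X+s\xi\|_m\le d(\alpha,\beta_0)+C\sqrt\varepsilon,\qquad \|X-(1-s)\xi\|_m\le d(\alpha,\beta_1)+C\sqrt\varepsilon .$$
Insert these into the Hilbert space identity
$$\|X\|_m^2+s(1-s)\|\xi\|_m^2=(1-s)\|X+s\xi\|_m^2+s\|X-(1-s)\xi\|_m^2 .$$
As $\varepsilon\to0$, (8) gives $\|X\|_m=d(\alpha,m)\to d(\alpha,\varphi(s))$ and $\|\xi\|_m\to d(\beta_0,\beta_1)$. This proves (1). By continuity, (1) holds for all $\alpha\in\overline{\mathcal H}$.

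Finally, let $\beta_0,\beta_1\in\overline{\mathcal H}$. Choose $\beta_i^j\in\mathcal H$ tending to $\beta_i$, and let $m_j$ be the midpoint of the geodesic from $\beta_0^j$ to $\beta_1^j$. Then $d(m_k,\beta_i^j)\to\frac12d(\beta_0,\beta_1)$ as $j,k\to\infty$. So (1), with $\alpha=m_k$ and $s=\frac12$, shows that $(m_j)$ is Cauchy. Its limit satisfies (1) with $s=\frac12$ for every $\alpha$. This is the Bruhat–Tits condition, which characterizes CAT(0) spaces among complete metric spaces [BH, Ch. II.1]. ∎

## 4. The flow

Put $h=1/|K_0|$ and
$$Z(\varphi)=\int he^{-2\lambda\varphi}=\operatorname{Area}(g_u),\qquad \nu=\frac{Nhe^{-2\lambda\varphi}}{Z(\varphi)},\qquad w=\frac\nu\rho=\frac{\bar K_u}{K_u}.$$
Then $\int\nu=\int\rho=N$, and the flow is
$$\dot\varphi=1-w .$$
Since $F=-2I-\lambda N\log Z+\text{const}$, its first variation is $F'(Y)=-2\int Y(1-w)\rho$. Along the flow, therefore,
$$\frac{dI}{dt}=\int(\rho-\nu)=0,\qquad \frac{dF}{dt}=-2\|\dot\varphi\|_\varphi^2. \tag{11}$$

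The substitution $\psi=\varphi-t$, $dt=Z(\psi)\,d\tau$ turns the flow into the local, strictly parabolic equation $\partial_\tau\psi=-Nhe^{-2\lambda\psi}/\rho_\psi$. So there is a unique solution on a maximal interval $[0,T)$, and it depends smoothly on its initial value. All constants below are independent of $t$ and $T$. Maximum principles are applied on compact subintervals $[0,t']$.

Write
$$\Box=\partial_t-\frac w\rho\Delta,\qquad \bar Y=\frac1N\int Y\nu .$$
Thus $\bar Y$ is the average of $Y$ with respect to $dA_u$. The linearized flow is
$$\Box Y=2\lambda w\,(Y-\bar Y). \tag{12}$$

**Lemma 5.** *If $Y$ solves (12), then $\|Y\|_\varphi$ is nonincreasing.*

*Proof.* Using $\dot\rho=-\Delta w$ and integrating by parts,
$$\frac d{dt}\int Y^2\rho=-2\int w|\nabla Y|^2+4\lambda\int(Y-\bar Y)^2\nu .$$
This is nonpositive if $\lambda=-1$. If $\lambda=1$, we need Andrews' inequality
$$2J\le\int K^{-1}|\nabla Y|^2,\qquad J:=\int(Y-\bar Y)^2,$$
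where, for the rest of this proof, everything refers to $g_u$. Solve $\Delta f=Y-\bar Y$. Bochner's formula gives
$$J=\int|\nabla^2f|^2+\int K|\nabla f|^2\ge\frac J2+\int K|\nabla f|^2 .$$
By Cauchy–Schwarz, $J^2=\big(\int\langle\nabla Y,\nabla f\rangle\big)^2\le\frac J2\int K^{-1}|\nabla Y|^2$, as required. ∎

**Lemma 6.** *We have $|\varphi|\le C$, and hence $C^{-1}\le\nu\le C$.*

*Proof.* The number $I(\varphi)/N$ is an average of $\varphi$ with positive weight $(1+\rho)/2$, and it is constant by (11). So it suffices to bound the oscillation of $\varphi(t)$.

*Case $\lambda=-1$.* Consider a maximum of $\varphi(x,t)-\varphi(y,t)$ with $t>0$. There $\rho(x)\le1\le\rho(y)$. Also $\dot\varphi(x)\ge\dot\varphi(y)$, so $w(x)\le w(y)$. Hence $\nu(x)\le\nu(y)$, which gives $2(\varphi(x)-\varphi(y))\le\operatorname{osc}\log h$.

*Case $\lambda=1$.* Identify $M$ conformally with the unit sphere $S^2\subset\mathbb R^3$, and write $g_u=e^{2v}g_{S^2}$. Then $v-u$ is independent of $t$, and
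$$\dot v=\frac{\bar K(t)\,e^{2v}}{1-\Delta_{S^2}v}-1. \tag{13}$$
Let $\omega(s)=2\operatorname{arsinh}(s/2r)$. By concavity, $\omega(s)\ge s\operatorname{arsinh}(1/r)$ on $[0,2]$. Since $v(0)$ is Lipschitz, we can fix $r>0$ so small that
$$v(x,t)-v(y,t)\le\omega(|x-y|)\qquad\text{for all }x,y\in S^2 \tag{14}$$
holds at $t=0$. We claim that (14) persists.

Take $p\in\mathbb R^3$ with $|p|^2=1+r^2$. The inversion
$$\iota(x)=p+r^2\frac{x-p}{|x-p|^2}$$
maps $S^2$ conformally to itself. It fixes the boundary of the cap $\Omega=\{x\in S^2:|x-p|\le r\}$ pointwise. For $x\in\Omega$, write $|x-p|=re^{-\theta}$. Then $|x-\iota x|=2r\sinh\theta$, and $\iota$ scales lengths at $x$ by $e^{2\theta}$. So on $\Omega$ we have $\iota^*g_u=e^{2v^*}g_{S^2}$, where
$$v^*(x)=v(\iota x)+\omega(|x-\iota x|).$$

Both $v$ and $v^*$ solve (13), with the same $\bar K(t)$ and with positive denominators. Their difference therefore solves a linear parabolic equation with coefficients bounded on compact time intervals. We have $v^*=v$ on $\partial\Omega$, and $v^*\ge v$ in $\Omega$ at $t=0$. By the maximum principle, $v^*\ge v$ in $\Omega$ for all $t$.

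Given $x\ne y$, continue the ray from $y$ through $x$ to the point $p$ with $|p|^2=1+r^2$. Then $|p-x||p-y|=r^2$, so $x\in\Omega$ and $\iota x=y$. This proves (14). Hence $\operatorname{osc}v\le\omega(2)$. ∎

**Lemma 7.** *We have $C^{-1}\le w\le C$.*

*Proof.* Both $1$ and $\dot\varphi$ solve (12), so $w=1-\dot\varphi$ does too. Using also $\Delta\varphi=\rho-1$, we get
$$\Box w=2\lambda w(w-\bar w),\qquad \Box\varphi=1-2w+\frac{w^2}\nu. \tag{15}$$
By Lemma 5, $\bar w=\|w\|_\varphi^2/N$ is nonincreasing, hence bounded.

With $A=3\sup\nu$, (15) gives $\Box(w-A\varphi)\le-w^2+Cw$. So $w\le C$ at a maximum of $w-A\varphi$ with $t>0$. Since $\varphi$ is bounded, $w$ is bounded above.

Consequently $\Box\log w\ge(\Box w)/w\ge-B$ for some constant $B>0$. Then
$$\Box(\log w+2B\varphi)\ge B(1-4w).$$
So $w\ge\frac14$ at a minimum of $\log w+2B\varphi$ with $t>0$. This bounds $w$ below. ∎

**Proof of Theorem B.**

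*Part 1.* By Lemmas 6 and 7, the operator $\Box=\partial_t-(w^2/\nu)\Delta$ is uniformly parabolic, and the right sides in (15) are bounded. By (P), $\varphi$ and $w$ are bounded in $C^\eta$ away from $t=0$.

The coefficient and the right sides in (15) are smooth functions of $x,\varphi,w,Z,\bar w$. The last two are obtained by integration over $M$, so they are as regular as $\varphi$ and $w$. By (P), a $C^{k+\eta}$ bound on $(\varphi,w)$ therefore gives a $C^{k+2+\eta}$ bound. Thus all derivatives of $\varphi$ are uniformly bounded, while $\rho=\nu/w\ge C^{-1}$. Hence $T=\infty$, and the flow line is precompact in $\mathcal H$ for the $C^\infty$ topology.

*Part 2.* Apply Lemma 5 to $Y=\dot\varphi$ and use (11).

*Part 3.* Join the two flow lines at a given time by a smooth path $\varphi_\sigma$, and let the whole path flow. Then $Y=\partial_\sigma\varphi_\sigma$ solves (12). By Lemma 5, the length of the path does not increase. Take the infimum over paths, using Theorem A(b).

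*Parts 4 and 5.* By precompactness, $F$ is bounded along the flow. By (11), there are times $t_j\to\infty$ with $\|1-w\|_{\varphi(t_j)}\to0$. Along a subsequence, $\varphi(t_j)$ converges smoothly to some $\varphi_\infty\in\mathcal H$ with $w\equiv1$. This is a metric of constant curvature and a stationary flow line.

By part 3, $d(\varphi(t),\varphi_\infty)$ is nonincreasing. By (10), it tends to $0$ along the subsequence, and hence as $t\to\infty$. So $\varphi_\infty$ is the only $C^\infty$ limit point, and the whole flow converges to it in $C^\infty$.

If $\lambda=-1$, the metric of constant curvature is unique up to scale. Indeed, if $g'$ and $e^{2f}g'$ both have curvature $-1$, then $\Delta_{g'}f=e^{2f}-1$, and the maximum principle gives $f=0$.

If $\lambda=1$, the conformal metrics of constant curvature are the multiples of Möbius pullbacks of $g_{S^2}$. They form a connected manifold of critical points of $F$, so $F$ takes a single value $F_*$ on them. Every point of $\mathcal H$ flows to one of them with $F$ nonincreasing, so $F\ge F_*$ on $\mathcal H$. Thus $\varphi_\infty$ minimizes $F$, and also its lower semicontinuous extension to $\overline{\mathcal H}$. Convergence in $d$ implies weak convergence, which completes part 5. ∎

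**Remark.** Parts 1–3 do not need the identification of $M$ with $S^2$. It was used for them only in Lemma 6, and bounds depending on $T<\infty$ suffice. These follow from a shortened form of the argument in [GS].

Let $\lambda=1$. By (15), $\Box w\ge-Cw$, so $w\ge c(T)>0$. Since $\dot\varphi\le1$, we have $\varphi\le C(T)$ and $Z\ge c(T)$. Constancy of $I$ then bounds $\varphi$ in $W^{1,2}$. By Trudinger's inequality [GT, Ch. 7], $e^{-2\varphi}$ is bounded in $L^2$, and hence so is $\rho=\nu/w$. Thus $\varphi$ is bounded in $W^{2,2}\subset C^0$. Like [GS], we do not claim a new proof of uniformization for the sphere.
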